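\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\def\bE{\mathbb{E}}
\def\cP{\mathcal{P}}
\DeclareMathOperator{\sech}{sech}

\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{An elementary counterexample to the de Almeida-Thouless criterion for mixed \(p\)-spin glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mourrat and Schertzer~\cite{MS} disproved the conjecture of Jagannath and Tobasco~\cite{JT} that a generalized de Almeida-Thouless (AT) condition describes the replica symmetric (RS) phase of mixed \(p\)-spin glasses. We give a short proof of their theorem, including its stronger form in which stability is tested at the unique minimizer of the RS free energy. We only evaluate the Parisi functional at Dirac masses and at one measure with two atoms. The simplest example is \(\xi_0(r)=(r^2+r^3+r^4)/2\), at zero field and inverse temperature \(0.97\). There the RS fixed-point equation has exactly one solution, this solution is strictly stable, and replica symmetry is broken.
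\end{abstract}

\section{Introduction}

\subsection{The model}

A mixed $p$-spin model is specified by a polynomial $\xi_0(r)=\sum_{p\ge2}\beta_p r^p$ with non-negative coefficients. Its Hamiltonian $H_N$ is the centered Gaussian field on $\{-1,1\}^N$ with
\[
\bE\bigl[H_N(\sigma)H_N(\tau)\bigr]=N\xi_0(\sigma\cdot\tau/N).
\]
The choice $\xi_0(r)=r^2/2$ gives the Sherrington-Kirkpatrick (SK) model. At inverse temperature $\beta>0$ and external field $h\in\mathbb R$, the free energy is
\[
F_N(\beta,h)=\frac1N\,\bE\log\Bigl(2^{-N}\sum_{\sigma}\exp\Bigl(\beta H_N(\sigma)+h\sum_{i=1}^N\sigma_i\Bigr)\Bigr).
\]
Throughout, we write $\xi=\beta^2\xi_0$, and $Z$ denotes a standard Gaussian variable.

\subsection{The Parisi formula}

For a probability measure $\mu$ on $[0,1]$, let $u_\mu$ be the weak solution on $[0,1]\times\mathbb R$ of
\[
\partial_r u_\mu+\frac{\xi''(r)}2\Bigl(\partial_{xx}u_\mu+\mu([0,r])\,(\partial_xu_\mu)^2\Bigr)=0,
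\qquad u_\mu(1,x)=\log\cosh x,
\]
and set
\begin{equation}\label{e.P}
\cP(\mu)=u_\mu(0,h)-\frac12\int_0^1 s\,\xi''(s)\,\mu([0,s])\,ds.
\end{equation}
According to the Parisi formula \cite{Gue,Tal,Pan}, $F_N(\beta,h)$ converges to $\min_\mu\cP(\mu)$. The minimizer is unique~\cite{AC1} and is known as the Parisi measure. These facts give the question its meaning, but the proof below does not use them.

We only need $\cP$ on atomic measures, where it is explicit. If $\mu([0,r])=m>0$ for $a\le r<b$, then $e^{mu_\mu}$ solves a backward heat equation on this interval, and
\begin{equation}\label{e.CH}
u_\mu(a,x)=\frac1m\log\bE\exp\Bigl(m\,u_\mu\bigl(b,\,x+\sqrt{\xi'(b)-\xi'(a)}\,Z\bigr)\Bigr).
\end{equation}
For $m=0$, the right side is replaced by $\bE\,u_\mu(b,x+\sqrt{\xi'(b)-\xi'(a)}\,Z)$. This recursion is also the classical definition of the Parisi functional; see \cite[Section~2]{AC}.

\subsection{The generalized AT line}

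With the normalization of \cite{JT},\footnote{The introduction of \cite{MS} prints $\xi'(q)$ for $\sqrt{\xi'(q)}$ and omits a pair of parentheses in the Parisi equation. The proof in \cite{MS} uses the normalization adopted here.} put
\begin{align*}
Q^*(\beta,h)&=\Bigl\{q\in[0,1]:\ \bE\tanh^2\bigl(\sqrt{\xi'(q)}\,Z+h\bigr)=q\Bigr\},\\
\alpha(q,\beta,h)&=\xi''(q)\,\bE\sech^4\bigl(\sqrt{\xi'(q)}\,Z+h\bigr),\\
\alpha(\beta,h)&=\min_{q\in Q^*(\beta,h)}\alpha(q,\beta,h).
\end{align*}
The two regions to be compared are
\[
\mathrm{AT}=\{(\beta,h):\alpha(\beta,h)\le1\},\qquad
\mathrm{RS}=\{(\beta,h):\text{the Parisi measure is a Dirac mass}\}.
\]
Jagannath and Tobasco \cite{JT} proved that $\mathrm{RS}\subset\mathrm{AT}$ and conjectured equality. Mourrat and Schertzer \cite[Theorem~1]{MS} showed that $\mathrm{AT}\not\subset\mathrm{RS}$ for some models with $\xi_0''(0)>0$. We prove their theorem in the following explicit form.

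\begin{theorem}\label{t.main}
There are mixed $p$-spin models with $\xi_0''(0)>0$ for which $\mathrm{AT}\not\subset\mathrm{RS}$. More precisely, let $n\ge4$, and take
\begin{equation}\label{e.model}
\xi_0(r)=\frac12\bigl(r^2+r^3+\dots+r^n\bigr),\qquad h=0,\qquad \frac{4\log2}{n-1}<\beta^2\le1.
\end{equation}
Then $Q^*(\beta,0)=\{0\}$, the point $0$ is the unique minimizer of $q\mapsto\cP(\delta_q)$ on $[0,1]$, and $\alpha(\beta,0)=\beta^2\le 1$. However, no Dirac mass minimizes $\cP$.
\end{theorem}

These models have $\xi_0''(0)=1$. Since $4\log2<3$, the range in \eqref{e.model} contains values $\beta<1$ already for $n=4$. Every $\beta\in(0,1]$ is covered once $n$ is large enough.

\begin{remark}\label{r.strong}
For $\beta<1$, Theorem~\ref{t.main} contains the refinement in \cite[Remark~2]{MS}: replica symmetry can be broken although $q\mapsto\cP(\delta_q)$ has a unique minimizer, at which $\alpha<1$. It gives slightly more. Since $Q^*(\beta,0)$ is a single point, no rule for selecting an element of $Q^*$ can repair the criterion.
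\end{remark}

\subsection{The AT criterion and earlier counterexamples}

The condition $\alpha\le1$ goes back to the stability analysis of the SK model by de Almeida and Thouless~\cite{AT}. For that model, Toninelli~\cite{Ton} showed that it is necessary for replica symmetry, and a recent preprint of Lopatto~\cite{Lop} shows that it is sufficient. For spherical $2+p$ models, Crisanti and Leuzzi~\cite{CL} described symmetry breaking that sets in while the paramagnetic solution is still locally stable.

The closest work is \cite{MS}, from which we take the starting observation: at zero field, $\alpha(0,\beta,0)=\xi''(0)$ ignores all interactions of degree at least three. The proof in \cite{MS} adds a large $p$-spin term to the SK model. It combines the Parisi formula, a Hopf-Lax bound on the free energy, and the theorem of Auffinger and Chen \cite[Theorem~1]{AC} that the support of the Parisi measure contains $0$ when $h=0$. The refinement recalled in Remark~\ref{r.strong} is then obtained from the uniqueness of the Parisi measure and a perturbation argument near the critical temperature. The non-inclusion can also be deduced from the criterion for symmetry breaking in \cite[Theorem~3 and Example~2]{AC}, or from the analysis of high-degree perturbations by Aronow and Lopatto \cite[Theorem~1.2]{AL}.

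Our proof uses none of these results. Its second step is the familiar freezing bound of Derrida's random energy model~\cite{Der}, written directly for the Parisi functional. It shows that $\delta_0$ is not optimal when $\xi(1)>2\log2$. The new ingredient is the choice of model. For \eqref{e.model}, a single Gaussian integral shows that $\delta_0$ is the best Dirac mass, however large $\xi(1)$ is. This replaces both the support theorem and the perturbation argument.

\section{Proof of Theorem~\ref{t.main}}

\begin{proof}
\emph{\textbf{Step~1. The best Dirac mass is $\delta_0$.}}

\medskip

For $0<q<1$, the assumption $\beta\le1$ gives
\[
1+2\xi'(q)\le\sum_{p=1}^n p\,q^{p-1}<\frac1{(1-q)^2}.
\]
Since $\cosh x\le e^{x^2/2}$, it follows that
\begin{equation}\label{e.key}
\bE\sech^2\bigl(\sqrt{\xi'(q)}\,Z\bigr)\ \ge\ \bE\,e^{-\xi'(q)Z^2}\ =\ \frac1{\sqrt{1+2\xi'(q)}}\ >\ 1-q,
\end{equation}
and this clearly holds for $q=1$ as well. As $\tanh^2=1-\sech^2$ and $\xi'(0)=0$, we obtain $Q^*(\beta,0)=\{0\}$. Hence $\alpha(\beta,0)=\xi''(0)=\beta^2$.

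For $\mu=\delta_q$, formula \eqref{e.CH} with $m=1$ on $[q,1)$ gives $u_\mu(q,x)=\log\cosh x+\frac12\int_q^1\xi''(s)\,ds$. Using it again with $m=0$ on $[0,q)$, we find
\[
\cP(\delta_q)=\bE\log\cosh\bigl(\sqrt{\xi'(q)}\,Z\bigr)+\frac12\int_q^1(1-s)\,\xi''(s)\,ds.
\]
This is continuous on $[0,1]$. For $0<q<1$, Gaussian integration by parts and \eqref{e.key} yield
\[
\frac{d}{dq}\cP(\delta_q)=\frac{\xi''(q)}2\Bigl(\bE\sech^2\bigl(\sqrt{\xi'(q)}\,Z\bigr)-(1-q)\Bigr)>0.
\]
Thus $q=0$ is the unique minimizer, and the minimal value is $\cP(\delta_0)=\xi(1)/2$.

\bigskip

\noindent\emph{\textbf{Step~2. Two atoms do better.}}

\medskip

By \eqref{e.model}, we have $\xi(1)=\beta^2(n-1)/2>2\log2$. Fix $m\in(0,1)$ with $m\,\xi(1)>2\log2$, and let $\mu=m\delta_0+(1-m)\delta_1$. Then $\mu([0,r])=m$ on $[0,1)$, so \eqref{e.P} and \eqref{e.CH} give
\[
\cP(\mu)=\frac1m\log\bE\cosh^m\bigl(\sqrt{\xi'(1)}\,Z\bigr)-\frac m2\bigl(\xi'(1)-\xi(1)\bigr).
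\]
Because $(e^x+e^{-x})^m\le e^{mx}+e^{-mx}$, the expectation is at most $2^{1-m}e^{m^2\xi'(1)/2}$. The terms in $\xi'(1)$ cancel, and
\begin{equation}\label{e.gap}
\cP(\mu)\ \le\ \frac{1-m}m\log2+\frac m2\,\xi(1)\ <\ \frac{\xi(1)}2\ =\ \min_{q\in[0,1]}\cP(\delta_q),
\end{equation}
where the strict inequality is the choice of $m$ and the equality is Step~1. So no Dirac mass minimizes $\cP$, and $(\beta,0)\in\mathrm{AT}\setminus\mathrm{RS}$.
\end{proof}

\begin{remark}
We only used that $\xi$ has all its coefficients in $[0,1/2]$ and that $\xi(1)>2\log2$. The same proof therefore applies to even models such as $\xi_0(r)=(r^2+r^4+r^6)/2$, with $\frac43\log2<\beta^2\le1$.
\end{remark}

\begin{remark}
For $\beta<1$ as in \eqref{e.model}, we also have $(\beta,h)\in\mathrm{AT}\setminus\mathrm{RS}$ for all small $|h|$. Indeed, \eqref{e.CH} shows that $\cP(\mu)$ and every $\cP(\delta_q)$ are $1$-Lipschitz in $h$, so the strict inequality $\cP(\mu)<\min_q\cP(\delta_q)$ from \eqref{e.gap} persists. The set $Q^*(\beta,h)$ is non-empty by the intermediate value theorem. Since $Q^*(\beta,0)=\{0\}$, compactness gives $\max Q^*(\beta,h)\to0$ as $h\to0$. For small $|h|$, every $q\in Q^*(\beta,h)$ thus satisfies $\alpha(q,\beta,h)\le\xi''(q)<1$.
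\end{remark}

\end{document}
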